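\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}

\begin{document}
\title[Optimal exponents for progressions in $k$-full numbers]{Optimal exponents for arithmetic progressions in $k$-full numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajpai, Bennett and Chan deduced from the $abc$-conjecture lower bounds for $\gcd(d,N)$, $d$ and $N$ when $N,N+d,\ldots,N+(m-1)d$ are all $k$-full. We replace their three exponents by larger ones, which tend to $1$ as $m$ grows. Unconditional constructions show that the new exponents are best possible for squarefull and cubefull numbers, for every even $k$ once $m\ge7$, and in many further cases. In the cases that remain, they are within $0.006$ of the truth.
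\end{abstract}

\maketitle

%----------------------------------------
\section{Introduction}
%----------------------------------------

Fix an integer $k\ge2$. A positive integer is {\it $k$-full} if it is divisible by the $k$-th power of each of its prime factors; the $2$-full numbers are called {\it squarefull} or {\it powerful}. Any finite arithmetic progression of positive integers becomes a progression of $k$-full numbers
\begin{equation}\label{AP}
N,\ N+d,\ \ldots,\ N+(m-1)d \qquad (N,d\ge1)
\end{equation}
after multiplication by a suitable common factor. Our subject is how large this factor has to be.

Erd\H{o}s \cite{Er} asked when no common factor is needed. Bajpai, Bennett and Chan \cite{BBC} found infinitely many progressions \eqref{AP} with $\gcd(d,N)=1$ for $(m,k)=(3,2)$, $(3,3)$ and $(4,2)$; a smaller example of the last kind was later computed by Bennett and Walsh \cite{BW}. In the opposite direction, they showed that the $abc$-conjecture forces $\gcd(d,N)$, $d$ and $N$ to be large in terms of
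$$
M=\max\{d,N\}.
$$
Put
$$
\tau_1=km-\frac{2k^2}{k-1},\qquad \tau_2=km-\frac{k^2}{k-1},\qquad \tau_3=k(m-1)-\frac{k^2}{k-1}.
$$
In this notation, Theorem 1.1 of \cite{BBC} bounds the three quantities from below by powers of $M$ whose exponents are, up to $\epsilon$,
\begin{equation}\label{old}
\frac{\tau_i}{\tau_i+m},\qquad\mbox{or}\qquad \frac{\tau_i}{\tau_i+km/(2k-1)}\quad\mbox{if } m\ge 2k-1,
\end{equation}
for $i=1,2,3$ respectively. We know of no later improvement.

For $(m,k)=(3,2)$ the correct exponents are known. One can take $N=1$ with $d$ arbitrarily large, and Chan \cite{Ch} showed under $abc$ that the optimal exponent for $d$ is $1/2$ (see also van Doorn \cite{vD}). We therefore suppose throughout that
$$
m\ge3,\qquad k\ge2,\qquad (m,k)\ne(3,2),
$$
so that each $\tau_i$ is nonnegative. Our first result replaces the second term of each denominator in \eqref{old} by $1$. Write
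$$
\rho(\tau)=\frac{\tau}{\tau+1}.
$$

\begin{theorem}\label{T1}
Assume the $abc$-conjecture, and let $\epsilon>0$. Every progression \eqref{AP} of $k$-full numbers satisfies
\begin{equation}\label{master}
\gcd(d,N)^{\tau_1+1}\; d^{\,k^2/(k-1)}\; N^{k/(k-1)}\gg M^{k(m-1)-\epsilon}.
\end{equation}
In particular,
\begin{equation}\label{three}
\gcd(d,N)\gg M^{\rho(\tau_1)-\epsilon},\qquad d\gg M^{\rho(\tau_2)-\epsilon},\qquad N\gg M^{\rho(\tau_3)-\epsilon}.
\end{equation}
The implied constants depend only on $\epsilon$, $k$ and $m$.
\end{theorem}

This improves every positive exponent in \eqref{old}. Those exponents never exceed $1-1/(2k)$, whereas $\rho(\tau_i)\to1$ as $m\to\infty$. A proof of the $abc$-conjecture was announced in December 2026 \cite{OA}. We have not examined it and keep the hypothesis explicit; granting it, all the results of this paper are unconditional.

Most of our work goes into showing that \eqref{three} cannot be improved. Let $\beta_1,\beta_2,\beta_3$ be the lower limits of
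$$
\frac{\log\gcd(d,N)}{\log M},\qquad \frac{\log d}{\log M},\qquad \frac{\log N}{\log M}
$$
as $M\to\infty$ through the progressions \eqref{AP} of $k$-full numbers. Thus \eqref{three} says that $\beta_i\ge\rho(\tau_i)$. The next two theorems use no unproved hypothesis.

\begin{theorem}\label{T2}
{\rm(a)} We have $\beta_1\le\rho(\tau_1)$ in each of the following cases:
\begin{itemize}
\item $k=2$, or $3\mid k$, or $k\equiv0,3,4,6,7\pmod 8$;
\item $k\equiv2\pmod8$ and $m\ge7$.
\end{itemize}
{\rm(b)} If $k$ is even or $k=3$, then $\beta_2\le\rho(\tau_2)$ and $\beta_3\le\rho(\tau_3)$.
\end{theorem}

In the other cases we do not reach the conjectured values exactly, but we come close.

\begin{theorem}\label{T3}
Let $k\ge4$. If $k$ is odd, then
$$
\beta_1\le\rho\Big(\tau_1+\frac4{(k-1)^3}\Big)\quad\mbox{and}\quad \beta_i\le\rho\Big(\tau_i+\frac1{(k-1)^3}\Big)\quad(i=2,3).
$$
If $k$ is even, then
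$$
\beta_1\le\rho\Big(\tau_1+\frac{2}{k(k-1)}\Big).
$$
Moreover, for every $\eta>0$, we have $\beta_i\le\rho(\tau_i+\eta)$ for $i=1,2,3$ as soon as $m$ is large enough in terms of $k$ and $\eta$.
\end{theorem}

\begin{corollary}\label{Cor}
Assume the $abc$-conjecture. Then $\beta_i=\rho(\tau_i)$ in all the cases of Theorem \ref{T2}. In particular, for $k=2$ and $m\ge4$,
$$
\beta_1=\frac{2m-8}{2m-7},\qquad \beta_2=\frac{2m-4}{2m-3},\qquad \beta_3=\frac{2m-6}{2m-5}.
$$
In every case $0\le\beta_i-\rho(\tau_i)<0.006$, and for each fixed $k$,
$$
\frac1{1-\beta_i}=\tau_i+1+o(1)\qquad(m\to\infty).
$$
\end{corollary}

The numerical bound comes from $\rho(\tau+\eta)-\rho(\tau)\le\eta/(\tau+1)^2$, the worst case being $i=1$ and $(m,k)=(3,5)$. For $k=2$, the number $\beta_2$ is the exponent $\theta_m$ introduced by Chan \cite{Ch}. It was confined in \cite[Proposition 6.1]{BBC} to the range
$$
\frac{3m-6}{4m-6}\le\theta_m\le\frac{2m-4}{2m-3},
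$$
and we now see that the upper bound given there is the true value. For instance, $\theta_4=4/5$.

The proof of Theorem \ref{T1} is short. The gain over \cite{BBC} comes from charging the primes of $\gcd(d,N)$ once to the whole product of the terms, instead of once to each term. The computation then resembles those for power-free parts of binary forms and of blocks of consecutive integers in Langevin \cite{La}, de Weger and van de Woestijne \cite[Proposition 3.3]{WW}, and Shorey and Tijdeman \cite[Theorem 8.1]{ST}.

Polynomial identities giving nearly extremal blocks of consecutive integers also appear in \cite{WW}. A single such identity falls short of the $abc$ bound by a fixed power. To prove Theorem \ref{T2}(a), we find rational functions over $\Q$, ramified only to order $k$, which can be composed indefinitely without losing this property. The shortfall is then divided by the degree at each step. The iterations used for cubefull numbers by Nitaj \cite{Ni} and in \cite[\S5.2]{BBC} are forerunners of this construction.

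Section \ref{S2} relates the common factor of a progression to the $k$-th power divisors of the product of its terms, and Section \ref{S3} supplies the rational functions. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. Section \ref{S7} describes what is left open.

%----------------------------------------
\section{Radicals and common factors}\label{S2}
%----------------------------------------

Write $\Rad(n)$ for the product of the primes dividing $n$. Given positive integers $N_0$ and $d_0$, we set
$$
\Pi=\prod_{j=0}^{m-1}(N_0+jd_0)\qquad\mbox{and}\qquad H=\max\{N_0,d_0\}.
$$

\begin{lemma}\label{rad}
Suppose that the numbers \eqref{AP} are $k$-full. Let $t=\gcd(d,N)$, $N_0=N/t$ and $d_0=d/t$. Then
$$
\Rad(\Pi)^k\le t^{(k-1)/k}\,\Pi .
$$
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $N_0+jd_0$. If $p\nmid t$, then $p^k\mid N_0+jd_0$, because $t(N_0+jd_0)$ is $k$-full. So $p^k\mid\Rad(t)^{k-1}\Pi$, whether or not $p$ divides $t$. Finally, $t=\gcd(N,N+d)$ is $k$-full, whence $\Rad(t)\le t^{1/k}$.
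\end{proof}

Conversely, a large $k$-th power dividing $\Pi$ allows a small common factor.

\begin{lemma}\label{complete}
Let $N_0,d_0,q$ be positive integers with $q^k\mid\Pi$, and put
$$
t=\big(m!\,\gcd(N_0,d_0)\,\Pi/q^k\big)^k .
$$
Then $t(N_0+jd_0)$ is $k$-full for $0\le j\le m-1$.
\end{lemma}

\begin{proof}
We need only consider primes $p\mid N_0+jd_0$ with $p\nmid t$. Such a prime exceeds $m$ and does not divide $\gcd(N_0,d_0)$, so it divides no other factor of $\Pi$. Since it does not divide $\Pi/q^k$, it divides $q$. Hence $p^k\mid N_0+jd_0$.
\end{proof}

\begin{lemma}\label{convert}
Let $\delta\ge0$.

{\rm(a)} Suppose that, for infinitely many coprime pairs of positive integers $N_0,d_0$, we have $q^k\mid\Pi$ for some $q\gg H^{2/(k-1)-\delta}$. Then $\beta_1\le\rho(\tau_1+k^2\delta)$.

{\rm(b)} Let $J$ be a set of positive integers with least common multiple $L\le m-1$. Suppose that, for infinitely many positive integers $n$, we have $q^k\mid\prod_{j\in J}(n+j)$ for some $q\gg n^{1/(k-1)-\delta}$. Then $\beta_i\le\rho(\tau_i+k^2\delta)$ for $i=2,3$.
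\end{lemma}

\begin{proof}
In each case we take $N=tN_0$ and $d=td_0$, with $t$ as in Lemma \ref{complete}. In (a), we have $\Pi\ll H^m$, so that $t\ll H^{\tau_1+k^2\delta}$. The claim follows from
$$
\frac{\log\gcd(d,N)}{\log M}=\frac{\log t}{\log (tH)}=\rho\Big(\frac{\log t}{\log H}\Big).
$$
In (b), the choice $(N_0,d_0)=(n,1)$ gives $d=t\ll n^{\tau_2+k^2\delta}$ and $M=tn$, which bounds $\beta_2$ in the same way. For $\beta_3$, choose $(N_0,d_0)=(L,n)$. For $j\in J$, the factor of $\Pi$ with index $L/j$ equals $(L/j)(n+j)$, and so $q^k\mid\Pi$. Now $\Pi\ll n^{m-1}$. Hence $N=Lt\ll n^{\tau_3+k^2\delta}$, while $M=tn$ for large $n$.
\end{proof}

%----------------------------------------
\section{Rational functions with prescribed ramification}\label{S3}
%----------------------------------------

In what follows, $S$ and $T$ denote finite Galois-stable subsets of $\PP(\overline{\Q})$. Let $F_S$ be a primitive integral binary form whose zeros are simple and are the points of $S$, with $F_\emptyset=1$. For $x=(u:v)\in\PP(\Q)\setminus S$, with $u$ and $v$ coprime integers, put
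$$
H(x)=\max\{|u|,|v|\},\qquad q_S(x)=\max\{q\ge1 : q^k\mid F_S(u,v)\}.
$$
Let $\lambda(S)$ be the supremum of the real numbers $\lambda$ for which the rational points $x$ with $q_S(x)\ge H(x)^\lambda$ are dense in some nonempty open arc of $\PP(\R)$. Clearly $0\le\lambda(S)\le|S|/k$. As there are only finitely many points of bounded height, the value of $\lambda(S)$ is unchanged if we ask only that $q_S(x)\gg H(x)^\lambda$. We define the {\it defect} of $S$ to be
$$
\delta(S)=\frac2{k-1}-\lambda(S).
$$

Call a nonconstant $f\in\Q(x)$ {\it $k$-regular} if each of its critical points in $\PP(\overline\Q)$ has ramification index exactly $k$. The next lemma uses the Riemann--Hurwitz formula much as Elkies does in \cite{El}, but to produce examples.

\begin{lemma}\label{transfer}
Let $f$ be $k$-regular of degree $D$, and let $C$ be its set of critical points. If $T\cap C=\emptyset$ and $f(C\cup T)\subseteq S$, then
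$$
\delta(S)\le\delta(T)/D .
$$
\end{lemma}

\begin{proof}
Write $f=(A:B)$, where $A$ and $B$ are integral forms of degree $D$ without a common zero. The form $F_S(A,B)$ vanishes to order $k$ on $C$, and it vanishes on $T$. By Gauss's lemma, it is divisible by $F_C^kF_T$ in $\Z[u,v]$. For coprime integers $u$ and $v$, the number $\gcd(A(u,v),B(u,v))$ divides the resultant of $A$ and $B$, and so is bounded. Thus, for $x=(u:v)\notin f^{-1}(S)$,
\begin{equation}\label{push}
q_S(f(x))\gg|F_C(u,v)|\,q_T(x)\qquad\mbox{and}\qquad H(f(x))\asymp H(x)^D .
\end{equation}

Let $\lambda<\lambda(T)$, and take an arc $I$ in which the points with $q_T(x)\ge H(x)^\lambda$ are dense. Shrink $I$ so that its closure avoids $f^{-1}(S)$. Then $|F_C(u,v)|\gg H(x)^{|C|}$ on $I$, and the images $y=f(x)$ of our points satisfy
$$
q_S(y)\gg H(y)^{(|C|+\lambda)/D}.
$$
They are dense in $f(I)$, which contains an arc. Therefore $\lambda(S)\ge(|C|+\lambda(T))/D$. Since $|C|=(2D-2)/(k-1)$ by the Riemann--Hurwitz formula, this is the required inequality.
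\end{proof}

Taking $D=1$, we see that the defect is invariant under $\mathrm{PGL}_2(\Q)$, and that it does not increase when $S$ is enlarged. In particular, all sets of three rational points have the same defect, which we call $\Delta_3$. We also put
$$
\Delta_4=\delta(\{0,1,-1,\infty\}),
$$
so that $\Delta_4\le\Delta_3$.

\begin{lemma}\label{place}
Let $\delta\ge0$. Then $\beta_1\le\rho(\tau_1+k^2\delta)$ under any one of the following conditions:
\begin{enumerate}
\item[(a)] $\Delta_3\le\delta$;
\item[(b)] $\Delta_4\le\delta$ and $m\ge7$;
\item[(c)] $\delta(S)<\delta$ for some $S\subset\PP(\Q)$, and $m$ is large enough in terms of $k$, $S$ and $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take $S=\{0,-1,-2\}$. In (b), take $S=\{0,-2,-3,-6\}$, which $x\mapsto-2-6/x$ carries to $\{\infty,1,0,-1\}$. By the continuity of $\rho$, we may assume in all three cases that $\delta(S)<\delta$. Then the points with $q_S(x)\ge H(x)^{2/(k-1)-\delta}$ are dense in some arc $I$. It suffices to find $\gamma\in\mathrm{PGL}_2(\Q)$ with
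$$
\gamma S\subseteq\{0,-1,\ldots,-(m-1)\}\qquad\mbox{and}\qquad \gamma I\cap(0,\infty)\ne\emptyset .
$$
Indeed, writing $\gamma x=N_0/d_0$, we then have $F_{\gamma S}(N_0,d_0)\mid\Pi$, and \eqref{push} with $f=\gamma$ allows us to apply Lemma \ref{convert}(a).

In (a) and (b), the stabilizer of $S$ in $\mathrm{PGL}_2(\Q)$ is dihedral, of order $6$ or $8$, and permutes the components of $\PP(\R)\setminus S$ transitively. We may thus assume that $I$ meets $(0,\infty)$ or $(-\infty,\min S)$. The second interval is sent into the first by a further element of the stabilizer, namely $x\mapsto-2-x$ in (a) and $x\mapsto 6(x+6)/(x-6)$ in (b).

In (c), send a rational point of $I\setminus S$ to $\infty$, and then scale and translate so that the image of $S$ consists of nonpositive integers.
\end{proof}

Our main supply of regular functions comes from the classical Pad\'e approximants to $y^{1/s}$ at $y=1$. We derive the properties that we need. Let $\mu_s$ be the group of $s$-th roots of unity.

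\begin{lemma}\label{pade}
Let $s\ge2$, and let $e=2r+1\ge3$ be odd. There is a function $g=g_{s,e}\in\Q(x)$ of degree $sr+1$ whose critical points are the elements of $\mu_s$, each of which is fixed by $g$ and has index $e$. It satisfies
$$
g(0)=0,\qquad g(1/x)=1/g(x),\qquad g(\zeta x)=\zeta g(x)\quad(\zeta\in\mu_s).
$$
If $s$ is odd, then $g(-1)=(-1)^{r+1}$.
\end{lemma}

\begin{proof}
Let $E=\{0,1,s,s+1,\ldots,rs,rs+1\}$, a set of $2r+2$ integers. For $a\in E$, put
$$
c_a=\prod_{b\in E,\ b\ne a}(a-b)^{-1}.
$$
By Lagrange interpolation, $\sum_a c_aw(a)=0$ for every polynomial $w$ of degree at most $2r$. Hence $\sum_a c_ax^a$ vanishes to order at least $e$ at $x=1$. The $c_a$ alternate in sign and $c_{rs+1-a}=-c_a$, so that
$$
\sum_{a\in E} c_ax^a=xP(x^s)-Q(x^s),
$$
where $P$ has degree $r$ and positive coefficients, and $Q(y)=y^rP(1/y)$.

Define $g(x)=xP(x^s)/Q(x^s)$. The three displayed properties are immediate. Since $Q(1)>0$, the point $1$ is fixed with index at least $e$, and by symmetry so is every point of $\mu_s$. The Riemann--Hurwitz formula now gives
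$$
2sr\ge2\deg g-2\ge s(e-1)=2sr .
$$
So the degree is $sr+1$, the indices are exactly $e$, and there are no other critical points. In particular, $P$ and $Q$ are coprime. The last assertion then follows from $Q(-1)=(-1)^rP(-1)$.
\end{proof}

For example, $g_{3,3}(x)=x(x^3+2)/(2x^3+1)$ is, up to sign, the map iterated in \cite[\S5.2]{BBC}. The following change of variable turns certain roots of unity into rational points.

\begin{lemma}\label{twist}
Let $\xi$ be a primitive third or fourth root of unity, and let
$$
\psi(x)=\frac{(1-\bar\xi)(x-\xi)}{(1-\xi)(x-\bar\xi)} .
$$
If $z$ is a root of unity in $\Q(\xi)$, then $\psi^{-1}(z)\in\PP(\Q)$. If $g\in\Q(x)$ satisfies $g(1/x)=1/g(x)$, then $\psi^{-1}\circ g\circ\psi\in\Q(x)$.
\end{lemma}

\begin{proof}
Both objects are defined over $\Q(\xi)$. Complex conjugation replaces $z$ by $1/z$ and, acting on coefficients, replaces $\psi$ by $1/\psi$. It therefore fixes both.
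\end{proof}

%----------------------------------------
\section{Proof of Theorem \ref{T1}}\label{S4}
%----------------------------------------

The $abc$-conjecture asserts that $c\ll_\epsilon\Rad(abc)^{1+\epsilon}$ whenever $a+b=c$ in coprime positive integers. We use it through the following consequence, due to Elkies \cite{El} and Langevin \cite{La}; see Granville \cite[Theorem 5]{Gr}.

\begin{proposition}\label{EL}
Assume the $abc$-conjecture. Let $F$ be an integral binary form without repeated factors, and let $\epsilon>0$. For coprime integers $u,v$ with $F(u,v)\neq0$,
$$
\Rad(F(u,v))\gg_{F,\epsilon}\max\{|u|,|v|\}^{\deg F-2-\epsilon}.
$$
\end{proposition}

Let $t$, $N_0$ and $d_0$ be as in Lemma \ref{rad}. Apply Proposition \ref{EL} to the form $v\prod_{j=0}^{m-1}(u+jv)$ at $(N_0,d_0)$. By Lemma \ref{rad} and the estimate $\Pi\ll N_0H^{m-1}$,
$$
H^{m-1-\epsilon}\ll d_0\Rad(\Pi)\ll d_0\,t^{(k-1)/k^2}\big(N_0H^{m-1}\big)^{1/k}.
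$$
Put $a=k^2/(k-1)$ and $b=k/(k-1)$. Raising to the power $a$ and adjusting $\epsilon$, we obtain
$$
t\,d_0^{\,a}N_0^b\gg H^{k(m-1)-\epsilon}\ge H^{k(m-1)}M^{-\epsilon}.
$$
Now substitute $d_0=d/t$, $N_0=N/t$ and $H=M/t$. Since $k(m-1)=\tau_1+a+b$, the result is
$$
t^{\tau_1+1}d^{\,a}N^b\gg M^{\tau_1+a+b-\epsilon},
$$
which is \eqref{master}.

We have $\tau_1+1>0$, $\tau_2=\tau_1+a$ and $\tau_3=\tau_1+b$, and both $d$ and $N$ lie between $t$ and $M$. It follows that
$$
t^{\tau_1+1}\gg M^{\tau_1-\epsilon},\qquad d^{\,\tau_2+1}\gg M^{\tau_2-\epsilon},\qquad N^{\tau_3+1}\gg M^{\tau_3-\epsilon}.
$$
This gives \eqref{three}. \qed

%----------------------------------------
\section{Proof of Theorem \ref{T2}}\label{S5}
%----------------------------------------

Part (a) occupies the first four subsections. For $k\ge3$, it is enough by Lemma \ref{place} to show that $\Delta_3\le0$ or, if $m\ge7$, that $\Delta_4\le0$. Each time we do so by proving an inequality $\Delta\le\Delta/D$ with $D>1$.

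\subsection{The case $k=2$}
Here $m\ge4$. By \cite[Theorem 1.2]{BBC}, there are infinitely many coprime pairs of positive integers $N_0,d_0$ such that $N_0+jd_0$ is squarefull for $0\le j\le3$. Put
$$
t=\prod_{j=4}^{m-1}(N_0+jd_0)^2\ll H^{2m-8}=H^{\tau_1}.
$$
Then $N=tN_0$ and $d=td_0$ give $m$ squarefull terms, with $\gcd(d,N)=t$ and $M=tH$. Hence $\beta_1\le\rho(\tau_1)$.

\subsection{The cases $3\mid k$ and $4\mid k$}
Let $s\in\{3,4\}$ divide $k$. Lemma \ref{transfer}, with $f=x^k$, $S=\{0,1,\infty\}$ and $T=\mu_s$, gives
$$
\Delta_3\le\delta(\mu_s)/k.
$$
Let $\xi$ generate $\mu_s$, and let $\psi$ be as in Lemma \ref{twist}. The function $\psi^{-1}(\psi(x)^k)$ lies in $\Q(x)$ and is $k$-regular of degree $k$. Its critical points are $\xi$ and $\bar\xi$, and it fixes both. It maps the $s$ rational points of $\psi^{-1}(\mu_s)$ to $\psi^{-1}(1)=1$. Since $1,\xi,\bar\xi\in\mu_s$, a second application of Lemma \ref{transfer} gives
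$$
\delta(\mu_s)\le\delta(\psi^{-1}(\mu_s))/k\le\Delta_3/k .
$$
Thus $\Delta_3\le\Delta_3/k^2$.

\subsection{The case $k\equiv3\pmod4$}
Let $\psi$ be as in Lemma \ref{twist}, with $\xi$ a primitive cube root of unity. Put
$$
f=\psi^{-1}\circ g_{3,k}\circ\psi,\qquad S=\psi^{-1}(\mu_3),\qquad T=\psi^{-1}(-\mu_3).
$$
Then $S$ and $T$ are disjoint sets of three rational points. The function $f$ is $k$-regular, its set of critical points is $S$, and $f(S)=S$. As $(k-1)/2$ is odd, Lemma \ref{pade} shows that $g_{3,k}(-\zeta)=\zeta$ for $\zeta\in\mu_3$. So $f(T)=S$, and Lemma \ref{transfer} gives $\Delta_3\le\Delta_3/\deg f$.

\subsection{The case $k\equiv2\pmod4$, $k\ge6$}
Write $k=2e$, and keep $\xi$ and $\psi$ as in the previous case. The M\"obius map
$$
\chi(z)=\frac{z-1}{\sqrt{-3}\,(z+1)}
$$
sends $1$ to $0$, the pair $\{\xi,\bar\xi\}$ to $\{1,-1\}$, and $-1$ to $\infty$. The map $\chi\circ\psi$ takes three rational points to rational points, and so is defined over $\Q$. By Lemma \ref{twist}, the function $G=\chi\circ g_{3,e}\circ\chi^{-1}$ therefore lies in $\Q(x)$. Its critical points are $0$, $1$ and $-1$, each fixed with index $e$, and
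$$
G(\infty)=\begin{cases}0&\mbox{if } e\equiv3\pmod4,\\ \infty&\mbox{if } e\equiv1\pmod4.\end{cases}
$$

To double the indices, we use the Latt\`es map arising from duplication on $y^2=x^3-x$, namely
$$
\Lambda(x)=\frac{(x^2+1)^2}{4x(x^2-1)},\qquad\mbox{for which}\qquad \Lambda(x)\pm1=\frac{(x^2\pm2x-1)^2}{4x(x^2-1)} .
$$
The six preimages of $\{0,1,-1\}$ under $\Lambda$ all have index $2$. Since $\deg\Lambda=4$, there are no other critical points. Hence $f=G\circ\Lambda$ is $k$-regular, with critical values $0$, $1$ and $-1$.

The points of $T=\{0,1,-1,\infty\}$ are the poles of $\Lambda$. They are not critical for $f$, and $f(T)=\{G(\infty)\}$. Let $D=\deg f$. If $k\equiv6\pmod8$, then Lemma \ref{transfer} applies with $S=\{0,1,-1\}$ and gives $\Delta_3\le\Delta_4/D\le\Delta_3/D$. If $k\equiv2\pmod8$, it applies with $S=T$ and gives $\Delta_4\le\Delta_4/D$. This proves part (a).

\subsection{The exponents $\beta_2$ and $\beta_3$}
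Here we combine a polynomial identity with a Pell equation. This is a familiar way of producing consecutive integers with large power divisors (compare \cite{WW} and, for $k=2$, \cite[\S6]{BBC}), and we claim no novelty for the two identities below.

Let $k$ be even, and let $x,y$ be positive integers with $x^2-2y^2=1$. Each term in the binomial expansion of $(x^2-2y^2)^{k-1}$ is divisible by $x^k$ or by $y^k$. Hence
\begin{equation}\label{pell}
Ax^k-By^k=1,\qquad A,B\ll x^{k-2},\qquad y\asymp x,
\end{equation}
with $A,B\in\Z$. For $k=3$, we obtain \eqref{pell} from the identity
$$
(x+4y)x^3-4(2x-y)y^3=\big((x+y)^2-3y^2\big)^2
$$
and the positive solutions of $(x+y)^2-3y^2=1$.

In either case there are infinitely many solutions, and $AB\ne0$ once $x,y>1$. So $|A|x^k$ and $|B|y^k$ are, in some order, consecutive integers $n+1$ and $n+2$, where $n\to\infty$ and $n\ll x^{2k-2}$. Their product is divisible by $q^k$ with $q=xy\gg n^{1/(k-1)}$. Part (b) follows from Lemma \ref{convert}(b), with $J=\{1,2\}$ and $\delta=0$. \qed

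%----------------------------------------
\section{Proof of Theorem \ref{T3}}\label{S6}
%----------------------------------------

When we cannot compose indefinitely, we stop after finitely many steps and impose a congruence on the free variable. We use the fact that a nonconstant polynomial in $\Z[x]$ with simple roots has a root in $\Z_p$ for some prime $p$. Indeed, infinitely many primes divide its values, and Hensel's lemma applies at all but finitely many of them.

\subsection{The exponent $\beta_1$}

\begin{lemma}\label{last}
If $T\not\subset\PP(\Q)$, then $\delta(T)\le\dfrac{2}{k(k-1)}$.
\end{lemma}

\begin{proof}
We must show that $\lambda(T)\ge2/k$. Choose a prime $p$ and an irrational $\alpha\in\Z_p$ with $F_T(\alpha,1)=0$. Fix a small $\epsilon>0$ and an irrational real number $\theta$, and let $X$ be a large power of $p$. By Minkowski's theorem, there is a nonzero pair $(u,v)\in\Z^2$ with
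$$
u\equiv\alpha v\pmod X,\qquad |u-\theta v|\le X^{1/2-2\epsilon},\qquad |v|\le X^{1/2+2\epsilon}.
$$
Ridout's $p$-adic form of Roth's theorem \cite{Ri} states that
$$
|u-\alpha v|_p\gg_{\alpha,\epsilon}\max\{|u|,|v|\}^{-2-\epsilon}
$$
for all nonzero integer pairs. Our pair therefore has $|v|\gg X^{1/2-\epsilon}$, and so $x=u/v$ tends to $\theta$ as $X\to\infty$.

Let $p^j$ be the exact power of $p$ dividing $\gcd(u,v)$. Then $H(x)\ll X^{1/2+2\epsilon}p^{-j}$, and $Xp^{-j}$ divides the value of $F_T$ at the reduced pair. Thus
$$
q_T(x)^k\ge Xp^{-j-k}\gg H(x)^{2/(1+4\epsilon)}.
$$
Since $H(x)\to\infty$, and $\theta$ and $\epsilon$ are arbitrary, the lemma follows.
\end{proof}

Let $k\ge5$ be odd, and put $f(x)=g_{k,k}(x)^k$, of degree $D=k(k^2-k+2)/2$. The zeros and poles of $g_{k,k}$ are simple, since its critical values lie in $\mu_k$. Hence $f$ is $k$-regular, with critical values $0$, $1$ and $\infty$. The set $T=f^{-1}(1)\setminus\mu_k$ contains no critical point, and it is nonempty because $D>k^2$. It avoids $0$ and $\infty$ and is stable under multiplication by $\mu_k$, so it contains a nonreal point. By Lemmas \ref{transfer} and \ref{last},
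$$
k^2\Delta_3\le\frac{2k}{(k-1)D}=\frac4{(k-1)(k^2-k+2)}<\frac4{(k-1)^3}.
$$

Let $k\ge4$ be even. Using $x^k$, we get $\Delta_3\le\delta(\mu_k)/k$. Let $f$ be the conjugate of $x^k$ by $(x-1)/(x+1)$, so that its critical points are $\pm1\in\mu_k$, and both are fixed. The set $T=f^{-1}(\mu_k\setminus\{\pm1\})$ is nonempty and consists of nonreal points. Therefore
$$
k^2\Delta_3\le k\,\delta(\mu_k)\le\delta(T)\le\frac2{k(k-1)} .
$$
For either parity of $k$, Lemma \ref{place}(a) gives the stated bound for $\beta_1$.

For large $m$, let $\phi(x)=(2x^k+1)/(x^k+1)$. Its critical points are $0$ and $\infty$, both of index $k$, and it maps $[0,\infty]$ into $[1,2]$. No orbit of $\phi$ can therefore meet $\{0,\infty\}$ twice. It follows that the $r$-th iterate of $\phi$ is $k$-regular of degree $k^r$. Its critical values form a set $S$ of rational numbers, and Lemma \ref{transfer} with $T=\emptyset$ gives $\delta(S)\le2k^{-r}/(k-1)$. We choose $r$ so that this is less than $\eta/k^2$, and apply Lemma \ref{place}(c).

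\subsection{The exponents $\beta_2$ and $\beta_3$}

\begin{lemma}\label{poly}
Let $J$ be a set of at least two positive integers with least common multiple at most $m-1$. Let $f\in\Q[x]$ have degree $D\ge2$, positive leading coefficient and $f(0)\in\Z$. Suppose that every finite critical point of $f$ has index $k$ and is mapped into $-J$. Then
$$
\beta_i\le\rho\Big(\tau_i+\frac{k}{(k-1)D}\Big)\qquad(i=2,3).
$$
\end{lemma}

\begin{proof}
After replacing $x$ by a suitable positive multiple, we may assume that $f\in\Z[x]$. Let $W\in\Z[x]$ be a primitive polynomial whose roots are simple and are the finite critical points of $f$. Then $\deg W=(D-1)/(k-1)$, and
$$
\prod_{j\in J}(f+j)=W^kV,
$$
where $V\in\Z[x]$ has simple roots and degree at least $2D-2(D-1)>0$.

Choose $p$ so that $V$ has a root in $\Z_p$. For each $\nu\ge1$, there is an integer $x$ with $p^{k\nu}\le x<2p^{k\nu}$ and $p^{k\nu}\mid V(x)$. Take $n=f(x)$ and $q=p^\nu|W(x)|$. For large $\nu$, we have $n>0$, $n\asymp x^D$ and
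$$
q\gg x^{\frac{D-1}{k-1}+\frac1k}\gg n^{\frac1{k-1}-\frac1{k(k-1)D}}.
$$
Now apply Lemma \ref{convert}(b).
\end{proof}

For odd $k$, let
$$
h(x)=c\int_0^x(1-y^k)^{k-1}\,dy,
$$
where the positive rational number $c$ is chosen so that $h(1)=1$. The polynomial $h$ has degree $k^2-k+1$ and positive leading coefficient. Its finite critical points are the elements of $\mu_k$, each fixed with index $k$. In particular, its roots are simple. Lemma \ref{poly} therefore applies to $f(x)=h(x)^k-2$ and $J=\{1,2\}$, and here
$$
\frac k{(k-1)D}=\frac1{(k-1)(k^2-k+1)}<\frac1{(k-1)^3}.
$$

For large $m$, consider the $r$-th iterate of $x^k+1$. Since $0$ is not periodic under $x^k+1$, all finite critical points of this iterate have index $k$. The corresponding critical values are integers. Subtract an integer to make them negative, and take for $J$ any finite set of at least two positive integers containing their negatives. For all sufficiently large $m$, Lemma \ref{poly} applies with $D=k^r$. Choosing $r$ so that $k^{1-r}/(k-1)\le\eta$ completes the proof of Theorem \ref{T3}. \qed

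%----------------------------------------
\section{Concluding remarks : the missing cases}\label{S7}
%----------------------------------------

We expect that $\beta_i=\rho(\tau_i)$ for every $(m,k)\ne(3,2)$. Under the $abc$-conjecture, the cases that we have not settled are
\begin{itemize}
\item $\beta_2$ and $\beta_3$, for odd $k\ge5$;
\item $\beta_1$, for $k\equiv1\pmod4$ with $3\nmid k$;
\item $\beta_1$, for $k\equiv2\pmod8$ with $k\ge10$, $3\nmid k$ and $m\le6$.
\end{itemize}
By Lemmas \ref{transfer} and \ref{place}, the last two would follow from the existence of $k$-regular functions of unbounded degree with critical values in $\{0,1,\infty\}$. Over the field $\Q(\mu_k)$, functions with this ramification exist for every $k\ge3$. Indeed, $x^k$ has at least three unramified points above $1$, so we may move these to $0$, $1$ and $\infty$ and compose again. The difficulty is to find such functions over $\Q$, and the first open case is $k=5$.

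\end{document}
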